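# Dynamical mean field theory as a Lipschitz ODE: a short proof of the Celentano–Cheng–Montanari theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano, Cheng and Montanari proved that a class of flows driven by an i.i.d. random matrix converges to the unique solution of the equations of dynamical mean field theory (DMFT). We give a short, self-contained proof of convergence, existence and uniqueness. We show that the DMFT equations are the original differential equation, with the matrix replaced by an explicit bounded operator $W+\delta^{-1/2}U^*$. Convergence then reduces to one Wigner-type count. No state evolution or universality theorem is used. The proof gives Wasserstein convergence on path space and needs only four moments of the matrix entries.

## 1. Statement and background

### 1.1 The theorem

Fix $k\ge1$, $\delta>0$ and $T<\infty$. For $X\in\mathbb R^{n\times d}$, $\boldsymbol z\in\mathbb R^n$ and $\boldsymbol\theta^0\in\mathbb R^{d\times k}$, consider

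$$
\dot{\boldsymbol\theta}^t=-\boldsymbol\theta^t(\Lambda^t)^{\top}-\frac1\delta X^{\top}\ell_t(X\boldsymbol\theta^t;\boldsymbol z),\qquad \boldsymbol r^t=X\boldsymbol\theta^t,\qquad 0\le t\le T. \tag{1}
$$

Here $\Lambda^t\in\mathbb R^{k\times k}$, and $\ell_t:\mathbb R^k\times\mathbb R\to\mathbb R^k$ acts row by row. We write $|\cdot|$ for the Euclidean norm and for the operator norm of $k\times k$ matrices, and $\mathcal W_2$ for the quadratic Wasserstein distance. For a constant $M\ge1$, the assumptions are:

- **(A1)** $X_{ij}=x_{ij}/\sqrt d$. The $x_{ij}$ are i.i.d. from a fixed law with mean $0$, variance $1$ and finite fourth moment. Also $n,d\to\infty$ with $n/d\to\delta$.
- **(A2)** The maps $(t,r,z)\mapsto\ell_t(r;z)$ and $t\mapsto\Lambda^t$ are $M$-Lipschitz, and $|\Lambda^t|\le M$.
- **(A3)** The Jacobian $\nabla_r\ell_t(r;z)$ exists and is $M$-Lipschitz in $r$.
- **(A4)** $(\boldsymbol\theta^0,\boldsymbol z)$ is independent of $X$. The empirical laws of the rows of $\boldsymbol\theta^0$ and of the entries of $\boldsymbol z$ converge in $\mathcal W_2$, in probability, to laws $\mu_1$ and $\mu_2$ with finite second moments.

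These follow from the hypotheses of [CCM] (their Section 3.1, Assumption 1 and Theorem 2). That paper also requires sub-Gaussian entries, symmetric $\Lambda^t$ and more regularity in time.

Let $\theta^0\sim\mu_1$ and $z\sim\mu_2$. Abbreviate $L^t=\ell_t(r^t;z)$ and $D_t=\nabla_r\ell_t(r^t;z)$. The **DMFT equations** for $\mathbb R^k$-valued processes $\theta,r$ are

$$\dot\theta^t=-(\Lambda^t+\Gamma^t)\theta^t-\int_0^tR_\ell(t,s)\theta^s\,ds+u^t, \tag{D1}$$

$$r^t=w^t-\frac1\delta\int_0^tR_\theta(t,s)L^s\,ds. \tag{D2}$$

The response kernels satisfy, for $s\le t$,

$$\partial_tR_\theta(t,s)=-(\Lambda^t+\Gamma^t)R_\theta(t,s)-\int_s^tR_\ell(t,s')R_\theta(s',s)\,ds',\qquad R_\theta(s,s)=I, \tag{D3}$$

$$\rho(t,s)=-\frac1\delta D_t\Big(R_\theta(t,s)D_s+\int_s^tR_\theta(t,s')\rho(s',s)\,ds'\Big). \tag{D4}$$

The system is closed by

$$\Gamma^t=\mathbb ED_t,\quad R_\ell=\mathbb E\rho,\quad C_\theta(t,s)=\mathbb E\,\theta^t(\theta^s)^\top,\quad C_\ell(t,s)=\mathbb E\,L^t(L^s)^\top. \tag{D5}$$

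Here $u,w$ are centered Gaussian processes with covariances $C_\ell/\delta$ and $C_\theta$, independent of each other and of $(\theta^0,z)$. The random kernel $\rho(t,s)$ is written $\partial\ell_t(r^t;z)/\partial w^s$ in [CCM].

All processes and kernels are jointly measurable, and the equations are read in integral form among functions integrable in time. As in [CCM], a *solution* must have $C_\theta$ and $R_\theta$ bounded. Uniqueness means that the deterministic kernels and the laws of $\theta$ and $(z,r)$ are unique.

**Theorem 1 (well-posedness).** *Assume (A2), (A3) and $\mathbb E|\theta^0|^2+\mathbb E|\ell_0(0;z)|^2<\infty$. The DMFT equations have a unique solution. Its processes have continuous paths, and*

$$|\Gamma^t|\le M,\qquad |R_\theta(t,s)|+|R_\ell(t,s)|\le Ce^{C(t-s)},\qquad |C_\theta(t,t)|+|C_\ell(t,t)|\le Ce^{Ct},$$

*where $C$ does not depend on $T$.*

If the assumptions hold on $[0,\infty)$, uniqueness makes the solutions for different $T$ consistent. The theorem then holds on $[0,\infty)$.

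**Theorem 2 (convergence).** *Assume (A1)–(A4), and let $(\theta,r)$ solve the DMFT equations. Equip $C([0,T],\mathbb R^k)$ with the supremum norm. Then, in $\mathcal W_2$ and in probability:*

- *the empirical law of the row paths $(\boldsymbol\theta_j^t)_{t\le T}$, $j\le d$, converges to the law of $(\theta^t)_{t\le T}$;*
- *the empirical law of $(z_i,(\boldsymbol r_i^t)_{t\le T})$, $i\le n$, converges to the law of $(z,(r^t)_{t\le T})$.*

Since $\mathcal W_2$ convergence implies weak convergence, these statements contain Theorems 1 and 2 of [CCM].

### 1.2 Previous proofs

The proof in [CCM] has four stages.

1. Solve the DMFT equations by a contraction on a space of covariance and response kernels, with a metric defined through couplings of Gaussian processes.
2. Discretize (1), rewrite it as approximate message passing (AMP), and invoke state evolution and the universality theorem of Chen and Lam [CL].
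3. Show that a discretized DMFT system converges to the continuous one.
4. Prove tightness on path space.

The later continuous-time results for such models that I know of keep stages 1–3. Fan, Ko, Loureiro, Lu and Shen [FKLLS] treat Langevin dynamics and simplify the embedding of discrete into continuous time. Fan and Wang [FW] and Nishiyama and Imaizumi [NI] treat stochastic gradient dynamics.

The discrete-time input of stage 2 has several proofs. For Gaussian matrices one can use conditioning [BM, GTMKZ]. For general entries see [CL, WZF, H] and the cavity proof of Dandi, Gamarnik, Pernice and Zdeborová [DGPZ], which rests on bounds for higher derivatives of the iterates and a Lindeberg argument. Dwivedi and Kim [DK] prove AMP universality under a fourth-moment condition. These results concern discrete time and do not replace stages 1 and 3.

### 1.3 What is new

The main new step is Proposition 4: *the solutions of the DMFT equations are exactly the solutions of (1) with $X$ replaced by an operator $W+\delta^{-1/2}U^*$ built from two Gaussian isometries.* The operator can be fixed before the dynamics is considered. This changes each of the four stages.

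1. The DMFT processes are constructed by the Picard–Lindelöf theorem. No fixed point over covariances is needed.
2. State evolution and universality are replaced by Lemmas 6–8, which are proved here in full.
3. There is no discretized DMFT system. The same Euler estimate applies to the matrix and to its limit.
4. There is no tightness argument, because that estimate already holds in the path norm.

Several ingredients are known. Yang and Littwin [YL, Propositions 2.6.8–2.6.9] observed that the limit of a random matrix in a tensor program is a bounded operator; they deduce this from their limit theorem. Chizat, Colombo, Fernández-Real and Figalli [CCFF] use an explicit limit operator for deep linear networks. The form "isometry plus adjoint isometry" is that of Voiculescu's circular operator [VDN].

The non-backtracking trees of Section 3 come from Bayati, Lelarge and Montanari [BLM], and related Wick calculi appear in [JP, K]. Polynomial approximation controlled by the operator norm is used in [DLS, WZF].

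Besides textbook analysis and probability, we use one cited result.

**Norm bound [YBK].** *If $Y$ is $n\times d$ with i.i.d. entries from a fixed law of mean $0$, variance $\sigma^2$ and finite fourth moment, and $n/d\to\delta$, then $\|Y\|_{\rm op}/\sqrt d\to\sigma(1+\sqrt\delta)$ in probability.*

## 2. One equation for the matrix and its limit

A **system** consists of:

- two probability spaces $\Omega_1,\Omega_2$ with separable real Hilbert spaces $H_a=L^2(\Omega_a)$;
- random variables $\theta^0\in H_1^k$ and $z:\Omega_2\to\mathbb R$, with $\ell_0(0;z)\in H_2^k$;
- bounded operators $A:H_1\to H_2$ and $B:H_2\to H_1$.

We write $\|\cdot\|$ for $L^2$ norms and the induced operator norms. Operators act on vectors coordinatewise, so they commute with deterministic $k\times k$ matrices. The *size* of a system is $\|A\|+\|B\|+\|\theta^0\|+\|\ell_0(0;z)\|$. Its **flow** is the solution of

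$$\dot\theta^t=F_t(\theta^t),\qquad F_t(f)=-\Lambda^tf-B\,\ell_t(Af;z),\qquad r^t=A\theta^t. \tag{2}$$

By (A2), with $C$ depending only on $M$ and a bound on the size,

$$\|F_t(f)-F_s(g)\|\le C\|f-g\|+C(1+\|g\|)|t-s|,\qquad \|F_0(0)\|\le C. \tag{3}$$

The Picard–Lindelöf theorem in $H_1^k$ gives a unique $C^1$ solution. Grönwall's inequality gives $\|\theta^t\|+\|L^t\|\le Ce^{Ct}$, with $C$ independent of $T$.

**The matrix system.** Take $\Omega_1=[d]$ and $\Omega_2=[n]$ with their uniform measures, the data $\boldsymbol\theta^0,\boldsymbol z$, and the operators $A_n=X$ and $B_n=X^\top/\delta$. Its flow is (1), and laws on these spaces are empirical laws. By (A4) and the norm bound, its size is at most a constant with probability tending to one.

**Gaussian systems.** A system is *Gaussian* if $\theta^0\sim\mu_1$, $z\sim\mu_2$ and

$$A=W+\delta^{-1/2}U^*,\qquad B=A^*=W^*+\delta^{-1/2}U,$$

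where $W:H_1\to H_2$ and $U:H_2\to H_1$ are linear isometries such that:

- the range of $W$ is a centered Gaussian family independent of $z$;
- the range of $U$ is a centered Gaussian family independent of $\theta^0$.

Gaussian systems exist. Let $\Omega_1$ carry $\theta^0$ and an independent i.i.d. standard Gaussian sequence, and let $\Omega_2$ carry $z$ and another such sequence. Map an orthonormal basis of each $H_a$ to the Gaussian sequence on the other space.

The theorems will follow from two propositions.

**Proposition 3.** *Assume (A1), (A2) and (A4). The conclusion of Theorem 2 holds when $(\theta,r)$ is the flow of any Gaussian system.*

**Proposition 4.** *Under the assumptions of Theorem 1, the flow of every Gaussian system solves the DMFT equations. Conversely, every solution can be realized as the flow of a Gaussian system.*

We first record a stability estimate. A Lipschitz curve $f:[0,T]\to H_a^k$ is the integral of its almost-everywhere derivative. By Fubini's theorem it has a version with continuous paths, which we always use. Minkowski's inequality gives

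$$\|f\|_*:=\Big\|\sup_{t\le T}|f^t|\Big\|\le\|f^0\|+\int_0^T\|\dot f^t\|\,dt. \tag{4}$$

The *Euler polygon* with step $\eta$, where $T/\eta$ is an integer, is the linear interpolation of the nodes

$$f^0=\theta^0,\qquad f^{(m+1)\eta}=f^{m\eta}+\eta F_{m\eta}(f^{m\eta}).$$

**Lemma 5.** *In any system, let $f$ be a Lipschitz curve with $f^0=\theta^0$ and $\int_0^T\|\dot f^t-F_t(f^t)\|\,dt\le\varepsilon$. Then*

$$\|f-\theta\|_*+\|Af-r\|_*\le C\varepsilon.$$

*The Euler polygon satisfies the hypothesis with $\varepsilon=C\eta$. The constants depend only on $M$, $T$ and a bound on the size.*

*Proof.* Let $y(t)=\int_0^t\|\dot f^s-\dot\theta^s\|\,ds$. Then $\|f^t-\theta^t\|\le y(t)$, so (3) gives $y(t)\le\varepsilon+C\int_0^ty(s)\,ds$. Hence $y(T)\le C\varepsilon$. Now apply (4) to $f-\theta$ and to $A(f-\theta)$.

The Euler nodes are bounded by the discrete Grönwall inequality. So (3) gives $\|F_{m\eta}(f^{m\eta})-F_t(f^t)\|\le C\eta$ for $m\eta\le t\le(m+1)\eta$. ∎

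## 3. Proof of Proposition 3

Fix a Gaussian system. By passing to almost surely convergent subsequences in (A4) and conditioning, we may take $\boldsymbol\theta^0,\boldsymbol z$ deterministic. Until the last step of this section, assume that $x_{ij}$ has finite moments of all orders. This already covers the sub-Gaussian case.

Regard $V_1=[d]$ and $V_2=[n]$ as disjoint sets. Put $N_a=|V_a|$ and $\bar a=3-a$. For $v,y$ on opposite sides, $x_{vy}=x_{yv}$ is the corresponding entry of $(x_{ij})$. Let $\xi(v)$ be $\boldsymbol\theta^0_v$ on $V_1$ and $z_v$ on $V_2$. In the Gaussian system put $\xi_1=\theta^0$ and $\xi_2=z$. The average of a function $f$ on $V_a$ is $\langle f\rangle$.

### 3.1 Trees

A **tree of type $a$** is defined recursively as $\tau=(\varphi;\tau_1,\dots,\tau_m)$, with $m\ge0$. The root label $\varphi$ is a bounded Lipschitz real function on $\mathbb R^k$ if $a=1$, and on $\mathbb R$ if $a=2$. The subtrees $\tau_l$ have type $\bar a$. We use three operations:

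- $\tau\sigma$ glues two trees of the same type at their roots and multiplies the root labels;
- $\tau^+=(1;\tau)$ adds a new root;
- $\tau_{-l}$ deletes the subtree $\tau_l$.

A tree has a value in each system. In the Gaussian system, set

$$\Psi_\tau=\varphi(\theta^0)\prod_lU\Psi_{\tau_l}\quad(a=1),\qquad \Psi_\tau=\varphi(z)\prod_lW\Psi_{\tau_l}\quad(a=2).$$

This is a bounded variable times a product of Gaussians, so it lies in $H_a$.

In the matrix system, for $v\in V_a$ and $y\in V_{\bar a}$, set

$$Z_\tau(v|y)=\varphi(\xi(v))\prod_l\Big(N_{\bar a}^{-1/2}\sum_{y'\in V_{\bar a}\setminus\{y\}}x_{vy'}Z_{\tau_l}(y'|v)\Big). \tag{5}$$

Define $Z_\tau(v)$ by the same formula, with the displayed sums taken over all of $V_{\bar a}$.

Then $Z_{\tau\sigma}=Z_\tau Z_\sigma$ and $\Psi_{\tau\sigma}=\Psi_\tau\Psi_\sigma$. Extend $Z$ and $\Psi$ linearly to the space $\mathcal P_a$ of formal finite linear combinations of trees of type $a$.

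**Lemma 6.** *For every tree, $\langle Z_\tau\rangle\to\mathbb E\Psi_\tau$ in probability. For every finite list $p$ of elements of $\mathcal P_a$, the empirical law of $(\xi,Z_p)$ converges in $\mathcal W_2$, in probability, to the law of $(\xi_a,\Psi_p)$.*

*Proof.* Let $\tau$ have $e$ edges. For a vertex $\alpha$, write $a(\alpha)$, $\varphi_\alpha$ and $\alpha'$ for its type, label and parent. Expanding (5) gives

$$\langle Z_\tau\rangle=\frac1{N_a}\sum_\pi\prod_\alpha\varphi_\alpha(\xi(\pi\alpha))\prod_{\alpha\ne\mathrm{root}}\frac{x_{\pi\alpha,\pi\alpha'}}{\sqrt{N_{a(\alpha)}}}. \tag{6}$$

The sum is over type-preserving maps $\pi$ from the vertices to $V_1\cup V_2$ that are *non-backtracking*: no vertex has the same image as its grandparent.

*Mean.* Group the maps by their *pattern*, the partition of the vertices into fibres. There are finitely many patterns. A term has mean zero unless every edge of the image graph is used at least twice. In that case the connected image has at most $e/2$ edges, and so has $b\le e/2+1$ vertices. The pattern contributes $O(n^{b-1-e/2})$. It can therefore survive in the limit only if the image is a tree with every edge used exactly twice.

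A non-backtracking walk in a tree is a geodesic. So a surviving $\pi$ preserves distance from the root and sends parents to parents. The root is alone in its fibre. Every other fibre has two elements, one for each use of the image edge leading to its parent. Thus the pattern is a pairing of the non-root vertices in which *the parents of partners are equal or are partners*. Conversely, any such pairing matches vertices of equal depth. It is therefore type-preserving and non-backtracking, and its image is a doubly covered tree.

For such a pattern, each fibre $S$ of type $a(S)$ carries the factor $1/N_{a(S)}$ in (6), and each image edge contributes $\mathbb Ex_{ij}^2=1$. Dropping the requirement that different fibres have different images costs $O(1/n)$. The contribution therefore tends to

$$\prod_S\int\prod_{\alpha\in S}\varphi_\alpha\,d\mu_{a(S)}.$$

To choose such a pairing, first pair the children of the root. Then, for each pair $\{l,l'\}$, choose a pairing of the same kind for the glued tree $\tau_l\tau_{l'}$. Hence $\nu(\tau)=\lim\mathbb E\langle Z_\tau\rangle$ satisfies

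$$\nu(\tau)=\mathbb E\varphi(\xi_a)\sum_{\text{pairings }Q\text{ of }[m]}\ \prod_{\{l,l'\}\in Q}\nu(\tau_l\tau_{l'}).$$

Since $U$ and $W$ are isometries, Wick's formula gives the same recursion for $\mathbb E\Psi_\tau$. Induction on height yields $\nu(\tau)=\mathbb E\Psi_\tau$.

*Variance.* Two terms of (6) are uncorrelated unless their images share an edge and every edge of the union is used at least twice in total. The union is then connected with at most $e$ edges. There are $O(n^{e+1})$ such pairs, each with covariance $O(n^{-2-e})$. So the variance is $O(1/n)$.

*Laws.* Since $Z_\tau=\varphi(\xi)\prod_lZ_{\tau_l^+}$, the vector $Z_p$ is a continuous function of $\xi$ and a finite list $g=(Z_{\sigma^+})_\sigma$. The vector $\Psi_p$ is the same function of $\xi_a$ and $\gamma=(\Psi_{\sigma^+})_\sigma$. Here $\gamma$ is Gaussian and independent of $\xi_a$. We have proved

$$\langle\varphi(\xi)P(g)\rangle\to\mathbb E\varphi(\xi_a)\,\mathbb EP(\gamma)$$

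in probability, for bounded Lipschitz $\varphi$ and polynomials $P$.

Gaussian laws, including degenerate ones, are determined by their moments. For $\varphi\ge0$, apply the method of moments to the empirical law of $g$ weighted by $\varphi(\xi)$, along subsequences on which all its moments converge almost surely. This extends the last display to bounded continuous $P$. Hence the empirical law of $(\xi,g)$ converges weakly in probability, and so does that of $(\xi,Z_p)$.

The second moments converge by (A4) and the first assertion applied to products of trees. Together these give $\mathcal W_2$ convergence. ∎

### 3.2 The matrix acts on trees as the operator does

**Lemma 7.** *For every $p\in\mathcal P_1$ there is $q\in\mathcal P_2$ such that $A\Psi_p=\Psi_q$ and $\|A_nZ_p-Z_q\|\to0$ in probability. The same holds for $B,B_n$, with the types exchanged.*

*Proof.* By linearity, let $p=\tau=(\varphi;\tau_1,\dots,\tau_m)$, and put $c_l=\mathbb E\Psi_{\tau_{-l}}$. For $h\in H_2$, Wick's formula gives

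$$\mathbb E[\Psi_\tau\,Uh]=\sum_lc_l\,\mathbb E[\Psi_{\tau_l}h].$$

Thus $U^*\Psi_\tau=\sum_lc_l\Psi_{\tau_l}$. Also $W\Psi_\tau=\Psi_{\tau^+}$. So $A\Psi_\tau=\Psi_q$ for

$$q=\tau^++\delta^{-1/2}\sum_lc_l\tau_l.$$

On the matrix side, write $\tilde O(n^{-c})$ for a quantity whose maximum absolute value over all indices is $O_P(n^{-c+\varepsilon})$ for every $\varepsilon>0$. We have $x_{vy}=\tilde O(1)$, because all moments are finite. We also have $Z_\sigma(v)=\tilde O(1)$ for every tree $\sigma$, because Lemma 6 gives

$$\max_vZ_\sigma(v)^{2b}\le(n+d)\langle Z_{\sigma^{2b}}\rangle=O_P(n)\qquad\text{for every integer }b\ge1.$$

For a tree of either type, (5) says exactly that

$$Z_\tau(v|y)=\varphi(\xi(v))\prod_l\Big(Z_{\tau_l^+}(v)-N_{\bar a}^{-1/2}x_{vy}Z_{\tau_l}(y|v)\Big).$$

By induction on height, $Z_\tau(v|y)=Z_\tau(v)+\tilde O(n^{-1/2})$. Insert this estimate for the subtrees and expand the product. For $\tau$ of type 1, $j\in V_1$ and $i\in V_2$, we obtain

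$$Z_\tau(j|i)=Z_\tau(j)-\frac{x_{ij}}{\sqrt n}\sum_lZ_{\tau_l}(i)Z_{\tau_{-l}}(j)+\tilde O(n^{-1}).$$

Multiply by $x_{ij}/\sqrt d$ and sum over $j$:

$$Z_{\tau^+}(i)=(XZ_\tau)(i)-\sqrt{\frac dn}\sum_lZ_{\tau_l}(i)\Big(\langle Z_{\tau_{-l}}\rangle+(YZ_{\tau_{-l}})(i)\Big)+\tilde O(n^{-1/2}),$$

where $Y_{ij}=(x_{ij}^2-1)/d$. The norm bound gives $\|Y\|=O_P(n^{-1/2})$. Therefore

$$\|Z_{\tau_l}\cdot YZ_{\tau_{-l}}\|\le\max_i|Z_{\tau_l}(i)|\;\|Y\|\;\|Z_{\tau_{-l}}\|\to0$$

in probability. Since $\langle Z_{\tau_{-l}}\rangle\to c_l$ by Lemma 6, we conclude that $\|XZ_\tau-Z_q\|\to0$.

For $\tau$ of type 2, exchange $n$ with $d$ and $U$ with $W$. The computation then applies to $\sqrt{d/n}\,X^\top$ and $U+\sqrt\delta\,W^*=\sqrt\delta B$. Rescaling gives the claim with $q=\delta^{-1/2}\tau^++\sum_lc_l\tau_l$. ∎

### 3.3 From trees to the flow

Let $f_n$ be a random function on $V_a$ and let $f\in H_a$. Write $f_n\rightsquigarrow f$ if for every $\varepsilon>0$ there is $p\in\mathcal P_a$ with

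$$\|f-\Psi_p\|\le\varepsilon\qquad\text{and}\qquad\|f_n-Z_p\|\le\varepsilon+o_P(1). \tag{7}$$

For vectors, we require this in each coordinate.

**Lemma 8.** *Suppose $f_n\rightsquigarrow f$, where $f$ is a finite, possibly empty, vector.*

1. *The empirical law of $(\xi,f_n)$ converges in $\mathcal W_2$, in probability, to the law of $(\xi_a,f)$.*
2. *$h(\xi,f_n)\rightsquigarrow h(\xi_a,f)$ for every Lipschitz $h$.*
3. *$A_nf_n\rightsquigarrow Af$ if $a=1$, and $B_nf_n\rightsquigarrow Bf$ if $a=2$.*

*Proof.* Choose a list $p$ as in (7). Replacing $(f_n,f)$ by $(Z_p,\Psi_p)$ changes each object in the statement by at most $C\varepsilon+o_P(1)$, in $\mathcal W_2$ or in norm. For part 3 this uses the norm bound. So we may assume $(f_n,f)=(Z_p,\Psi_p)$. Parts 1 and 3 are then Lemmas 6 and 7.

For part 2, $h(\xi_a,\Psi_p)$ is a square-integrable function of the independent pair $(\xi_a,\gamma)$ from the proof of Lemma 6. Bounded Lipschitz functions are dense in $L^2(\mu_a)$, and polynomials are dense in $L^2$ of a Gaussian measure. Hence some $q\in\mathcal P_a$ satisfies $\|h(\xi_a,\Psi_p)-\Psi_q\|\le\varepsilon$. Lemma 6 applied to the list $(p,q)$ gives

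$$\|h(\xi,Z_p)-Z_q\|\to\|h(\xi_a,\Psi_p)-\Psi_q\|\le\varepsilon$$

in probability, as required. ∎

**Completion of the proof of Proposition 3.** Fix $\eta$. Part 2 of Lemma 8 gives $\boldsymbol\theta^0\rightsquigarrow\theta^0$. An Euler step uses only the operations in parts 2 and 3. By induction, the relation $\rightsquigarrow$ holds between corresponding Euler nodes of the two systems, and between their images under $A_n$ and $A$.

A polygon is a Lipschitz function of its finitely many nodes. So part 1 gives both limits of Theorem 2 with polygons in place of flows. By Lemma 5, replacing polygons by flows changes each law by at most $C\eta$ in $\mathcal W_2$, with probability tending to one. Let $\eta\to0$.

Finally, suppose that only four moments are finite. Form $X^K$ by truncating the $x_{ij}$ at level $K$, then centering them and rescaling to variance one. By the norm bound, $\|X-X^K\|\le\varepsilon_K+o_P(1)$, where $\varepsilon_K\to0$ as $K\to\infty$.

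The flow $\boldsymbol\theta_K$ for $X^K$ satisfies the hypothesis of Lemma 5 for $X$, with $\varepsilon=C\|X-X^K\|$. Together with (4) applied to $(X-X^K)\boldsymbol\theta_K$, this gives

$$\|\boldsymbol\theta_K-\boldsymbol\theta\|_*+\|X^K\boldsymbol\theta_K-\boldsymbol r\|_*\le C\varepsilon_K+o_P(1).$$

The limit already proved for $X^K$ does not depend on $K$. Let $K\to\infty$. ∎

## 4. Proof of Proposition 4

In a Gaussian system, put $w^t=W\theta^t$ and $u^t=-\delta^{-1/2}UL^t$. The flow equation (2) becomes

$$\dot\theta^t=-\Lambda^t\theta^t-W^*L^t+u^t,\qquad r^t=w^t+\delta^{-1/2}U^*\theta^t. \tag{8}$$

Because $U$ and $W$ are Gaussian isometries, $u$ and $w$ already have the required covariances. On $\Omega_1\times\Omega_2$ they also have the required independence. It remains to identify the two adjoint terms with the memory terms in (D1) and (D2).

### 4.1 The response kernels

**Lemma 9.** *Let $D$ be a given measurable matrix process with $|D_t|\le M$, and put $\Gamma^t=\mathbb ED_t$. Equations (D3) and (D4), with $R_\ell=\mathbb E\rho$, have a unique bounded solution $(R_\theta,\rho)$. It satisfies $|R_\theta(t,s)|+|\rho(t,s)|\le Ce^{C(t-s)}$, where $C=C(M,\delta)$.*

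*Proof.* Write $(P\star Q)(t,s)=\int_s^tP(t,s')Q(s',s)\,ds'$ and $\mathbf 1(t,s)=I$. The equations say that $(R_\theta,\rho)$ is a fixed point of

$$(R,\rho)\mapsto\Big(\mathbf 1-\mathbf 1\star\big[(\Lambda+\Gamma)R+(\mathbb E\rho)\star R\big],\ \ -\delta^{-1}D\,[RD+R\star\rho]\Big).$$

A function of one time is evaluated at a kernel's first argument when it multiplies on the left, and at the second when it multiplies on the right.

For $\lambda\ge1$, let $\omega(h)=e^{\lambda h}(1+\lambda h)^{-2}$, so that $\omega\ge1/2$. Set $|P|_\lambda=\sup|P(t,s)|/\omega(t-s)$, where the supremum also runs over sample points. By symmetry about $h/2$,

$$\int_0^h\omega(x)\omega(h-x)\,dx\le\frac{2e^{\lambda h}}{(1+\lambda h/2)^2}\int_0^\infty\frac{dx}{(1+\lambda x)^2}\le\frac8\lambda\,\omega(h).$$

Therefore $|P\star Q|_\lambda\le(8/\lambda)|P|_\lambda|Q|_\lambda$.

Give pairs the complete norm $\max\{|R|_\lambda,\ \delta|\rho|_\lambda/(4M^2)\}$. The term $\delta^{-1}DRD$ is $1/4$-Lipschitz in this norm, and every other nonconstant term contains a $\star$. On the ball of radius $\beta\ge1$, the map thus has Lipschitz constant at most $1/4+C\beta/\lambda$. This is at most $1/2$ for large $\lambda$.

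The image of $0$ has norm at most $2$. So for large $\lambda=\lambda(M,\delta)$ the map is a contraction of the ball of radius $4$ into itself. This gives existence and the bound. Any two bounded solutions lie in a ball whose radius is independent of $\lambda$, because $\omega\ge1/2$. Taking $\lambda$ large shows that they coincide. ∎

### 4.2 The two adjoints

For a bounded kernel $R_\theta$ and a continuous path $w$, the Volterra equations (D2) and (D4) have unique pathwise solutions, given by Picard iteration. Grönwall's inequality bounds $\rho$ by a constant.

**Lemma 10.** *Work in a Gaussian system, and let $\theta$ be a Lipschitz curve in $H_1^k$ starting at $\theta^0$.*

*(a) Let $R_\theta$ be any bounded deterministic kernel. Let $r,\rho$ solve (D2) and (D4) with $w=W\theta$. Then*

$$W^*L^t=\mathbb E[D_t]\,\theta^t+\int_0^t\mathbb E[\rho(t,s)]\,\theta^s\,ds.$$

*(b) Let $\Gamma,R_\ell$ be bounded, and let $R_\theta$ solve (D3). Suppose that $\theta$ solves (D1) with $u$ replaced by a bounded measurable curve $v$ in $H_1^k$. Then*

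$$U^*\theta^t=\int_0^tR_\theta(t,s)\,U^*v^s\,ds.$$

*Proof.* (a) Fix a unit vector $h\in H_1$. Put $\gamma=Wh$ and $c^t=\mathbb E[h\theta^t]\in\mathbb R^k$. Then

$$w^t=\gamma c^t+w_\perp^t,$$

where the standard Gaussian $\gamma$ is independent of $(w_\perp,z)$. Freeze $(w_\perp,z)$ and regard $r^t$ and $L^t$ as functions of $\gamma$. By (D2) and Grönwall's inequality, they are Lipschitz in $\gamma$ with a deterministic constant.

By (A3), the difference quotient $y_\varepsilon^t=(L^t(\gamma+\varepsilon)-L^t(\gamma))/\varepsilon$ then satisfies

$$y_\varepsilon^t=D_t\Big(c^t-\frac1\delta\int_0^tR_\theta(t,s)y_\varepsilon^s\,ds\Big)+O(|\varepsilon|).$$

By (D4) and Fubini's theorem,

$$y^t=D_tc^t+\int_0^t\rho(t,s)c^s\,ds$$

solves the same equation without the error term. Grönwall's inequality gives $\partial_\gamma L^t=y^t$. One-dimensional Gaussian integration by parts now yields

$$\mathbb E[h\,W^*L^t]=\mathbb E[\gamma L^t]=\mathbb Ey^t.$$

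This is the claimed identity tested against $h$.

(b) We have the variation-of-constants formula

$$\theta^t=R_\theta(t,0)\theta^0+\int_0^tR_\theta(t,s)v^s\,ds.$$

Indeed, by (D3) and Fubini's theorem the right side solves the same linear equation as $\theta$, and that solution is unique. Now apply $U^*$. The range of $U$ is centered and independent of $\theta^0$, so $U^*\theta^0=0$. ∎

### 4.3 The flow solves the DMFT equations

Let $(\theta,r)$ be the flow of a Gaussian system, with $u,w$ as in (8). The curves $\theta,r,L,u,w$ are Lipschitz in $L^2$, so they have continuous paths. Apply Lemma 9 to $D_t=\nabla_r\ell_t(r^t;z)$ to define $R_\theta$ and $\rho$, and define the remaining kernels by (D5). Only (D1) and (D2) are left to check.

Consider the bounded curve

$$\zeta^t=W^*L^t-\Gamma^t\theta^t-\int_0^tR_\ell(t,s)\theta^s\,ds. \tag{9}$$

By (8), $\theta$ solves (D1) with forcing $u-\zeta$. Since $U^*u=-\delta^{-1/2}L$, Lemma 10(b) and (8) give

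$$r^t=w^t-\frac1\delta\int_0^tR_\theta(t,s)L^s\,ds-\delta^{-1/2}\int_0^tR_\theta(t,s)U^*\zeta^s\,ds. \tag{10}$$

So it suffices to prove that $\zeta=0$.

Let $\tilde r,\tilde\rho$ solve (D2) and (D4) exactly, with the same $w$, $z$ and $R_\theta$. Define $\tilde L,\tilde D$ from $\tilde r$. Comparing (D2) with (10) and applying Grönwall's inequality gives

$$\Delta(t):=\sup_{s\le t}\|r^s-\tilde r^s\|\le C\int_0^t\|\zeta^s\|\,ds.$$

By (A2) and (A3), $\|L^s-\tilde L^s\|+\mathbb E|D_s-\tilde D_s|\le C\Delta(t)$ for $s\le t$. Subtract the two copies of (D4). All their factors are bounded, so

$$\mathbb E|\rho(t,s)-\tilde\rho(t,s)|\le C\Delta(t)+C\int_s^t\mathbb E|\rho(s',s)-\tilde\rho(s',s)|\,ds'.$$

Hence $\mathbb E|\rho(t,s)-\tilde\rho(t,s)|\le C\Delta(t)$.

By Lemma 10(a), the right side of (9) vanishes when $L,\Gamma,R_\ell$ are replaced by $\tilde L,\mathbb E\tilde D,\mathbb E\tilde\rho$. Therefore

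$$\|\zeta^t\|\le C\Delta(t)\le C\int_0^t\|\zeta^s\|\,ds,$$

and $\zeta=0$.

### 4.4 Every solution is a flow

Take any solution of the DMFT equations. We first check its regularity. Since $C_\theta$ and $R_\theta$ are bounded, Grönwall's inequality in (D2) and (D4) bounds $\|r^t\|$, $\|L^t\|$ and $\rho$. So $C_\ell$ and $R_\ell$ are bounded. By (D1), $\theta$ is Lipschitz in $L^2$, and hence so is $w$, whose increments have the same norms. By (D3), $R_\theta$ is Lipschitz in its first argument. Then (D2) shows that $r$ is Lipschitz in $L^2$, and hence so are $L$ and $u$. We may thus take continuous versions of all these processes.

Realize $(\theta^0,u)$ on its canonical space, enlarged by an independent i.i.d. standard Gaussian sequence, and call this space $\Omega_1$. Do the same for $(z,w)$ to obtain $\Omega_2$. Then $\theta$ is defined on $\Omega_1$, and $r,L,\rho$ are defined on $\Omega_2$. The covariance conditions say exactly that the coordinatewise assignments

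$$W\theta^t=w^t,\qquad UL^t=-\sqrt\delta\,u^t$$

preserve inner products. They therefore define isometries on the closed spans of these coordinates. Extend each by mapping an orthonormal basis of the orthogonal complement to distinct members of the spare Gaussian sequence on the other space. The result is a Gaussian system.

Lemma 10(a) turns (D1) into the first equation of (8). Lemma 10(b), with $v=u$, turns (D2) into the second. So $(\theta,r)$ is the flow of this system. ∎

## 5. Proof of Theorems 1 and 2

**Existence and bounds.** Gaussian systems exist, and by Proposition 4 their flows are solutions with continuous paths. The bound on $\Gamma$ follows from $|D_t|\le M$. The response bounds are in Lemma 9. The covariance bounds follow from $\|\theta^t\|+\|L^t\|\le Ce^{Ct}$.

**Convergence.** By Proposition 4, any solution is the flow of a Gaussian system. Proposition 3 then gives Theorem 2.

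**Uniqueness.** We claim that the laws of $\theta$ and $(z,r)$ are the same in all Gaussian systems. If $\mathbb Ez^2<\infty$, take a Gaussian matrix $X$ and i.i.d. data from $\mu_1$ and $\mu_2$. Proposition 3 shows that the laws in every Gaussian system are limits of this one sequence, which proves the claim.

In general, replace $z$ by $z_K=z\mathbf 1_{\{|z|\le K\}}$ and keep $U,W$. This is a Gaussian system for the law of $z_K$. The difference $\ell_t(r^t;z)-\ell_t(r^t;z_K)$ vanishes on $\{|z|\le K\}$ and is dominated by $C(1+|r^t|+|\ell_0(0;z)|)$. By dominated convergence and Lemma 5, the flows for $z_K$ converge in $\|\cdot\|_*$ to the flow for $z$. The claim follows.

By Proposition 4, all solutions therefore have the same laws of $\theta$ and $(z,r)$, and hence the same $C_\theta$, $C_\ell$ and $\Gamma$. In any solution, Picard iteration in (D4) expresses $\rho$ as a function of $(z,r)$. We may thus place two solutions on the canonical space of $(z,r)$, where they share the process $D$. Lemma 9 shows that they have the same $R_\theta$ and $R_\ell$. ∎

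**Remark.** Proposition 3 does not use (A3). For a merely Lipschitz $\ell$, the flow (1) still has a universal limit, given by (2) in any Gaussian system. Differentiability is used only to write that limit in terms of response kernels.
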